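\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sparse Potentials with Polynomial Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that square summability remains the exact threshold for absolutely continuous spectrum on many sparse sets of only polynomial growth. For Verblunsky coefficients we prove the same on every $\Lambda(p)$ set, $p>2$, whose gaps tend to infinity. Both results come from estimating a product of transfer matrices by double sums.
\end{abstract}

\maketitle

\section{Introduction}

Sparse potentials entered spectral theory with Pearson's construction of singular continuous spectrum \cite{Pearson}. In 1998, Kiselev, Last and Simon \cite{KLS} considered decaying bumps at sites $n_j$ with $n_{j+1}/n_j\to\infty$. They proved that the spectrum in the band is purely absolutely continuous when the heights are square summable, and purely singular continuous otherwise. Related theorems are due to Remling \cite{Remling97} and to Molchanov \cite{Molchanov}, who treats exponentially sparse sites; see the accounts in \cite{DenisovKiselev,MSV}. Golinskii \cite{Golinskii} and Simon \cite[Chapter 12]{OPUC} obtained analogues on the unit circle, and Rup\v{c}i\'c \cite{Rupcic} studied the corresponding lacunary matrix products. For bounded heights that do not tend to zero, Remling \cite{Remling11} showed that $n_{j+1}-n_j\to\infty$ already rules out absolutely continuous spectrum.

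These results leave open whether the $\ell^2$ threshold survives when the sites grow only polynomially. We know of no such sequence for which this had been proved. We shall answer the question in the affirmative.

Let $1\le n_1<n_2<\cdots$ be integers, and let $v_j\to0$ be real numbers. Put $V(n_j)=v_j$, put $V(n)=0$ for all other $n$, and define $H$ on $\ell^2(\{1,2,\dots\})$ by
\[
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad u(0)=0.
\]
We say that $(n_j)$ \emph{has the dichotomy} if, for every such sequence $(v_j)$,
\begin{equation}\label{eq:dichotomy}
\sigma_{\rm ac}(H)=
\begin{cases}
[-2,2],&\text{if }\sum v_j^2<\infty,\\
\emptyset,&\text{if }\sum v_j^2=\infty.
\end{cases}
\end{equation}
The first line holds for all $\ell^2$ potentials, by the theorem of Deift and Killip \cite{DeiftKillip,KillipSimon}. Our concern is the second line. We make no claim about embedded singular spectrum in the first case, or about the type of the singular spectrum in the second.

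\begin{theorem}\label{thm:main}
The sequence $n_j=\lfloor j^\beta\rfloor$ has the dichotomy for almost every $\beta>7$. So does every sequence with $n_{j+1}/n_j\ge q$ for some $q>1$.
\end{theorem}

We have not been able to prove this for integer exponents.

\begin{conjecture}\label{conj:powers}
The sequence $n_j=j^\beta$ has the dichotomy for every integer $\beta\ge2$.
\end{conjecture}

Theorem~\ref{thm:main} comes from a general criterion, in which rapid growth is replaced by separation of differences. Put $n_0=0$ and $g_j=n_j-n_{j-1}$. For positive indices $h<j$ and $l<m$, write
\[
\Delta=(n_m-n_l)-(n_j-n_h),\qquad d=|m-j|+|l-h|.
\]

\begin{theorem}\label{thm:general}
Suppose that $\sum g_j^{-2}<\infty$, $v_j\to0$ and $\sum v_j^2=\infty$. Suppose also that there are $\lambda,\eta>0$ and a positive integer $L$ such that
\begin{equation}\label{eq:separation}
|\Delta|\ge\lambda d\qquad\text{whenever}\quad m\ge j+L\quad\text{and}\quad\sum_{\nu=\min(h,l)}^m v_\nu^2\le\eta .
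\end{equation}
Then $H$ has no absolutely continuous spectrum.
\end{theorem}

The criterion also gives part of Conjecture~\ref{conj:powers}.

\begin{corollary}\label{cor:powers}
Let $\beta\ge2$ be any real number and $n_j=\lfloor j^\beta\rfloor$. If $v_j\to0$ and $|v_j|\ge\kappa j^{-1/4}$ for some $\kappa>0$ and all $j$, then $H$ has no absolutely continuous spectrum.
\end{corollary}

For example, the potential that equals $\pm n^{-1/8}$ when $n$ is a square, and vanishes otherwise, has purely singular spectrum for every choice of the signs.

On the unit circle the hypothesis takes a classical form. Following Rudin \cite{Rudin}, call $\{n_j\}$ a $\Lambda(p)$ set, where $p>2$, if $\|P\|_p\le C\|P\|_2$ for all trigonometric polynomials $P$ with frequencies in $\{n_j\}$.

\begin{theorem}\label{thm:circle}
Let $\{n_j\}$ be a $\Lambda(p)$ set for some $p>2$, with $g_j\to\infty$. Let $\mu$ be a probability measure on the unit circle with infinite support, whose Verblunsky coefficients $\alpha_n$ vanish for $n\notin\{n_j\}$. Then either $\sum|\alpha_n|^2<\infty$, so that $\mu$ is in the Szeg\H{o} class, or $\mu$ is purely singular.
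\end{theorem}

This covers lacunary sets of every ratio $q>1$. It also covers every set whose positive differences are distinct, such as the greedy sequence $1,2,4,8,13,21,31,\dots$, which is $O(j^3)$.

In Section~\ref{sec:rec} we derive a recurrence for the solutions and estimate their logarithmic means. In Section~\ref{sec:reduction} we reduce the growth of such recurrences to double sums. Theorems~\ref{thm:general} and~\ref{thm:main} are proved in Section~\ref{sec:main}, Corollary~\ref{cor:powers} in Section~\ref{sec:powers}, and Theorem~\ref{thm:circle} in Section~\ref{sec:circle}. Section~\ref{sec:counter} shows that some arithmetic hypothesis is necessary: no condition $n_{j+1}/n_j\ge1+\varepsilon_j$ with $\varepsilon_j\to0$ implies the dichotomy. Throughout, $C$ denotes constants that do not depend on the indices or on the number of factors in a product.

\section{Recurrences for the solutions}\label{sec:rec}

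Let $u(n)$ be the solution of
\[
u(n+1)+u(n-1)+V(n)u(n)=2\cos k\;u(n),\qquad u(0)=0,\quad u(1)=1.
\]
We use a complex form of the Pr\"ufer variables of \cite{KLS}. Put
\begin{gather*}
U_n^{\pm}=e^{\pm ik}u(n)-u(n-1),\qquad
t_j=\frac{v_j}{2\sin k},\qquad c_j=\frac{it_j}{1+it_j},\\
b_j=\frac{U^-_{n_j}}{U^+_{n_j}},\qquad D_N=\prod_{j=1}^N(1-c_jb_j).
\end{gather*}
For $0<k<\pi$ we have $U_n^-=\overline{U_n^+}\ne0$, so $|b_j|=1$, while $|c_j|<1$.

\begin{theorem}\label{thm:rec}
For $0<k<\pi$,
\begin{equation}\label{eq:size}
|U^+_{n_{N+1}}|^2=|D_N|^2\prod_{j=1}^N(1+t_j^2)
\end{equation}
and
\begin{equation}\label{eq:rec}
D_0=1,\qquad D_j=D_{j-1}+a_j\overline{D_{j-1}},
\end{equation}
where
\begin{equation}\label{eq:aj}
a_j=-c_j\exp\Big(-2ikn_j-2i\sum_{\nu<j}\arctan t_\nu\Big).
\end{equation}
\end{theorem}

\begin{proof}
The equation for $u$ gives
\begin{equation}\label{eq:step}
U^\pm_{n+1}=e^{\pm ik}\big(U_n^\pm-V(n)u(n)\big),\qquad U_n^+-U_n^-=2i\sin k\;u(n).
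\end{equation}
Hence $U^+_{n+1}/U_n^+$ equals $e^{ik}(1+it_j)(1-c_jb_j)$ if $n=n_j$, and equals $e^{ik}$ otherwise. Since $U_1^+=e^{ik}$,
\[
U^+_{n_j}=e^{ikn_j}D_{j-1}\prod_{\nu<j}(1+it_\nu).
\]
Taking absolute values gives \eqref{eq:size}. Dividing the conjugate of this identity by the identity itself gives $-c_jb_jD_{j-1}=a_j\overline{D_{j-1}}$, which is \eqref{eq:rec}.
\end{proof}

The argument of \cite{KLS} integrates by parts in $k$, and uses the sparseness to control the derivatives of $b_j$. We move into the complex plane instead, in the spirit of Breimesser and Pearson \cite{BP}.

\begin{theorem}\label{thm:mean}
If $0<x_1<x_2<\pi$, then
\[
\Big|\int_{x_1}^{x_2}\log|D_N|\,dk\Big|\le C\Big(1+\sum_{j=1}^N\frac{|v_j|}{g_j}\Big).
\]
\end{theorem}

\begin{proof}
Consider the rectangle of points $k=x-iy$ with $x_1\le x\le x_2$ and $0\le y\le1$. If $y>0$, then $\Im(2\cos k)>0$. The ratios $w_n=u(n-1)/u(n)$ satisfy $w_1=0$ and
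\[
w_{n+1}=\frac1{2\cos k-V(n)-w_n}.
\]
By induction, $u(n)\ne0$ and $\Im w_n\le0$. Since $\Im e^{ik}=e^y\sin x$, we obtain
\[
|U_n^+|\ge|u(n)|\,e^y\sin x,
\]
and by continuity this also holds for $y=0$. In particular $U_n^+$ has no zeros in the closed rectangle. By \eqref{eq:step} and $|\sin k|\le e^y$,
\[
\Big|\frac{U_n^-}{U_n^+}\Big|\le1+\frac{2}{\sin x}.
\]
In each of the $g_j-1$ steps from $n_{j-1}+1$ to $n_j$, the ratio $U_n^-/U_n^+$ is multiplied by $e^{-2ik}$. Therefore $|b_j|\le Ce^{-2yg_j}$.

Since $v_j\to0$, for all large $j$ the function $\log(1-c_jb_j)$ is analytic on the rectangle and is bounded there by $C|v_j|e^{-2yg_j}$. By Cauchy's theorem, its integral over $[x_1,x_2]$ equals its integral over the other three sides, which is $O(|v_j|/g_j)$. Take real parts and sum over $j$. The finitely many remaining $j$ contribute a bounded amount.
\end{proof}

\section{Reduction to double sums}\label{sec:reduction}

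Theorem~\ref{thm:mean} concerns intervals, whereas absolutely continuous spectrum may live on an arbitrary set of positive measure. To pass from one to the other we need a bound for $\log|D_N|$ in $L^s$ for some $s>1$.

The next theorem combines two known ideas. The decomposition by mass is that of Christ and Kiselev \cite{CK}. The principle that two iterated sums control an ordered product comes from Lyons' theory of rough paths \cite{Lyons}; its connection with nonlinear Fourier series appears in \cite{OSTTW}. We give a direct proof.

Let $A_1,A_2,\dots$ be measurable $2\times2$ matrix functions on a finite measure space, and let $\rho_j\ge0$ be numbers. For a finite interval $I$ of indices, define its \emph{mass} $\rho(I)=\sum_{j\in I}\rho_j$, and put
\[
X_I=\sum_{j\in I}A_j,\qquad Y_I=\sum_{\substack{h,j\in I\\h<j}}A_jA_h,\qquad T_I=\prod_{j\in I}(1+A_j),
\]
with larger indices to the left in the product. Write $M_N=\rho_1+\dots+\rho_N$. We use $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm of the operator norm.

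\begin{theorem}\label{thm:product}
Let $p>2$ and $K,\eta>0$. Suppose that $\|A_j\|\le K$ for all $j$, and that
\[
\|X_I\|_p\le K\rho(I)^{1/2},\qquad\|Y_I\|_{p/2}\le K^2\rho(I)
\]
whenever $\rho(I)\le\eta$. Then there is an $s>1$, depending only on $p$, such that
\[
\big\|\log^+\|T_{[1,N]}\|\big\|_s\le C(1+M_N).
\]
\end{theorem}

\begin{proof}
Cut $[1,N]$ greedily, from left to right, into maximal intervals of mass at most $\eta$ and single indices of mass greater than $\eta$. Any two consecutive pieces have total mass greater than $\eta$, so there are at most $1+2M_N/\eta$ pieces. A single index contributes at most $\log(1+K)$. It therefore suffices to prove that
\begin{equation}\label{eq:window}
\big\|\log^+\|T_{I_0}\|\big\|_s\le C\qquad\text{when }\rho(I_0)\le\eta.
\end{equation}

We build a finite tree of intervals with root $I_0$ at level $0$. Single indices are leaves. If a node $I$ has at least two elements, let $j$ be the first index at which the running mass reaches $\rho(I)/2$. The children of $I$ are the nonempty sets among $\{h\in I:h<j\}$, $\{j\}$ and $\{h\in I:h>j\}$. The first and last of these have mass at most $\rho(I)/2$. Thus the nodes at level $\ell$ are disjoint, and each has mass at most $2^{1-\ell}\eta$.

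Fix $r$ with $2<r<\min(p,3)$, put $s=p/r$, and choose $0<\theta<1$ with $\theta^r>2^{1-r/2}$. Let $\ell(I)$ be the level of $I$, and define
\[
\omega_I=\|X_I\|+\|Y_I\|^{1/2},\qquad
\Gamma=\sum_{I}(\ell(I)+1)\,\theta^{-r\ell(I)}\omega_I^r,
\]
where the sum is over all nodes. By hypothesis $\|\omega_I^r\|_s\le(2K)^r\rho(I)^{r/2}$. Hence
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_s\le C\sum_{\ell\ge0}(\ell+1)\,\theta^{-r\ell}\,2^{\ell(1-r/2)}\le C.
\end{equation}
We shall prove the pointwise bound $\log^+\|T_{I_0}\|\le C(1+\Gamma)$.

Fix a point of the measure space. Call a node $I$ \emph{large} if $\omega_I>\theta^{\ell(I)}$, and \emph{tame} if none of its proper descendants is large. Leaves are tame, so the maximal tame nodes partition $I_0$. A large node $I$ has $\ell(I)$ proper ancestors, so at most $\Gamma$ nodes fail to be tame. Each maximal tame node is either the root or a child of one of these. There are therefore at most $1+3\Gamma$ maximal tame nodes.

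Put
\[
P_I=1+X_I+Y_I,\qquad e_I=\log\big(1+\|T_I-P_I\|\big),
\]
so that $e_I=0$ for a leaf. Let $I$ be a tame node at level $\ell$ that is not a leaf, and let $J$ run over its children. Put $\Omega=\max_J\omega_J$ and $\tau=(1+\Omega)^6$. Then $\Omega\le\theta^{\ell+1}<1$.

In the expansion of the ordered product $\prod P_J$, give each $X_J$ weight one and each $Y_J$ weight two. The terms of weight at most two add up to $P_I$. There are fewer than $27$ other terms, each of norm at most $\Omega^3$. Next, write $T_J=P_J+(T_J-P_J)$ and use $\|P_J\|\le(1+\Omega)^2$. This gives
\[
\Big\|\prod T_J-\prod P_J\Big\|\le\tau(x-1),\qquad\text{where } x=\exp\sum_Je_J\ge1.
\]
By Bernoulli's inequality,
\[
1+\|T_I-P_I\|\le1+\tau(x-1)+27\Omega^3\le x^\tau(1+27\Omega^3).
\]
Taking logarithms, we find
\[
e_I\le(1+\theta^{\ell+1})^6\sum_Je_J+27\sum_J\omega_J^r.
\]
The children of a tame node are tame, and $\prod_{\ell\ge1}(1+\theta^\ell)^6$ converges. Iteration therefore shows that $e_I\le C\sum\omega_J^r$, where $J$ now runs over all proper descendants of $I$.

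Finally, $\|T_I\|\le(1+\omega_I)^2\exp e_I$, so
\[
\log^+\|T_I\|\le2+2\omega_I^r+e_I.
\]
Summing over the maximal tame nodes gives $\log^+\|T_{I_0}\|\le C(1+\Gamma)$. Together with \eqref{eq:Gamma}, this proves \eqref{eq:window}.
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $a_j$ be any measurable functions with $|a_j|<1$ and $|a_j|^2\le C\rho_j$, and define $D_N$ by \eqref{eq:rec}. Suppose that, for some $p>2$ and $\eta>0$, the double sums
\[
y_I=\sum_{\substack{h,j\in I\\h<j}}a_j\overline{a_h}
\]
satisfy $\|y_I\|_{p/2}\le C\rho(I)$ whenever $\rho(I)\le\eta$. Then, for some $s>1$,
\[
\big\|\log|D_N|\big\|_s\le C(1+M_N)+\Big\|\sum_{j=1}^N\log(1-|a_j|^2)\Big\|_s.
\]
\end{corollary}

\begin{proof}
Take $A_j=\left(\begin{smallmatrix}0&a_j\\ \overline{a_j}&0\end{smallmatrix}\right)$. Then $Y_I=\operatorname{diag}(y_I,\overline{y_I})$ and
\[
\|X_I\|^2=\Big|\sum_{j\in I}a_j\Big|^2=\sum_{j\in I}|a_j|^2+2\Re y_I,
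\]
so Theorem~\ref{thm:product} applies. The matrix $T=T_{[1,N]}$ sends $(1,1)$ to $(D_N,\overline{D_N})$. Since $\|T^{-1}\|=\|T\|/|\det T|$, it follows that
\[
\frac{|\det T|}{\|T\|}\le|D_N|\le\|T\|.
\]
It remains to note that $\det T=\prod_{j\le N}(1-|a_j|^2)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:main}}\label{sec:main}

In this section $a_j$ is given by \eqref{eq:aj}, and $\rho_j=v_j^2$.

\begin{theorem}\label{thm:double}
Assume \eqref{eq:separation}, and let $Q\subset(0,\pi)$ be a compact interval. Then $\|y_I\|_{L^2(Q)}\le C\rho(I)$ whenever $\rho(I)\le\eta$.
\end{theorem}

\begin{proof}
We have $a_j\overline{a_h}=v_hv_jF_{hj}$, where
\[
F_{hj}(k)=\frac{\exp\big(-2ik(n_j-n_h)-2i\sum_{h\le\nu<j}\arctan t_\nu\big)}{(2\sin k+iv_j)(2\sin k-iv_h)}.
\]
Divide the pairs $h<j$ in $I$ into $L$ classes according to the residue of $j$ modulo $L$. It is enough to treat one class. Let $(h,j)$ and $(l,m)$ be distinct pairs in that class. If $j=m$, then $|\Delta|=|n_h-n_l|\ge d$. Otherwise \eqref{eq:separation} applies, after interchanging the pairs if necessary. In either case $|\Delta|\ge\min(1,\lambda)\,d$.

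Choose a nonnegative $\chi\in C_c^\infty(0,\pi)$ equal to $1$ on $Q$, and write
\[
F_{hj}\overline{F_{lm}}=e^{2ik\Delta}W(k).
\]
The term $\arctan t_\nu$ survives in $W$ only if $\nu$ belongs to exactly one of $[h,j)$ and $[l,m)$. There are at most $d$ such indices, all in $I$, so the corresponding $|v_\nu|$ add up to at most $\sqrt{\eta d}$. On the support of $\chi$, the first six derivatives of $\arctan t_\nu$ are $O(|v_\nu|)$, and those of $(2\sin k\pm iv_\nu)^{-1}$ are uniformly bounded. Hence the sixth derivative of $\chi W$ is $O(d^3)$. Six integrations by parts give
\[
\Big|\int\chi F_{hj}\overline{F_{lm}}\,dk\Big|\le\frac{Cd^3}{\Delta^6}\le\frac{C}{d^3}.
\]

For fixed $(h,j)$, at most $4d$ pairs $(l,m)$ have a given value of $d\ge1$. The integrals $\int\chi|F_{hj}|^2\,dk$ are also uniformly bounded. Thus the Gram matrix of the class has bounded absolute row sums. Summing over the class, we get
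\[
\int\chi\Big|\sum v_hv_jF_{hj}\Big|^2dk\le C\sum v_h^2v_j^2\le C\rho(I)^2.\qedhere
\]
\end{proof}

The remaining step uses orthonormality to bound solutions on the absolutely continuous spectrum, as in Last and Simon \cite{LastSimon}. Its linear model is Zygmund's theorem on lacunary series on sets of positive measure \cite[Chapter V]{Zygmund}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mu$ be the spectral measure of $H$ for the cyclic vector $\delta_1$. As polynomials in the energy $2\cos k$, the functions $u(1),u(2),\dots$ are orthonormal in $L^2(\mu)$. Therefore
\[
\int_{(-2,2)}|U_n^+|^2\,d\mu\le4.
\]
Suppose that $\mu$ has a nonzero absolutely continuous part. Since $V(n)\to0$, this part lies in $[-2,2]$. In the variable $k$, its density is at least some $\delta>0$ on a set $E$ of positive measure, which we may take inside a compact interval $Q\subset(0,\pi)$. Then, for all $n$,
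\begin{equation}\label{eq:upper}
\int_E\log|U_n^+|^2\,dk\le\int_E|U_n^+|^2\,dk\le\frac4\delta.
\end{equation}

We have $1-|a_j|^2=(1+t_j^2)^{-1}$. On $Q$ there is a $\gamma>0$ with
\[
\gamma v_j^2\le\log(1+t_j^2)\le Cv_j^2.
\]
By Theorem~\ref{thm:double} and Corollary~\ref{cor:scalar} with $p=4$, the functions
\[
f_N=\frac{\log|D_N|}{M_N}
\]
are bounded in $L^s(Q)$ for large $N$, with $s>1$. By Theorem~\ref{thm:mean}, the Cauchy--Schwarz inequality and $\sum g_j^{-2}<\infty$, the integral of $f_N$ over any fixed subinterval of $Q$ is $O(M_N^{-1/2})$. This tends to zero, and step functions are dense in the dual of $L^s(Q)$. Hence $f_N\to0$ weakly, and in particular $\int_Ef_N\,dk\to0$. Now \eqref{eq:size} gives
\[
\int_E\log|U^+_{n_{N+1}}|^2\,dk\ge M_N\Big(\gamma|E|+2\int_Ef_N\,dk\Big)\longrightarrow\infty,
\]
which contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
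In both cases $\sum g_j^{-2}<\infty$. We shall find an $L$ such that
\begin{equation}\label{eq:strong}
|\Delta|\ge m\qquad\text{whenever }m\ge j+L.
\end{equation}
Since $d<2m$, this gives \eqref{eq:separation} with $\lambda=1/2$ for every $(v_j)$. The second line of \eqref{eq:dichotomy} then follows from Theorem~\ref{thm:general}.

If $n_{j+1}/n_j\ge q>1$, then $\Delta\ge(1-q^{-1}-q^{-L})n_m$ and $n_m\ge q^{m-1}$. Since $m>L$, \eqref{eq:strong} holds when $L$ is large.

Now let $n_j=\lfloor j^\beta\rfloor$, with $\beta$ in a fixed interval $[\beta_0,\beta_1]\subset(7,\infty)$. For given $h<j<m$ and $l<m$, put
\[
x=(h/m)^\beta,\quad y=(j/m)^\beta,\quad z=(l/m)^\beta,\quad G(\beta)=1+x-y-z.
\]
Then $|\Delta-m^\beta G(\beta)|<2$. So $|\Delta|<m$ implies $|G(\beta)|\le\delta$, where $\delta=2m^{1-\beta_0}$. With $\varphi(t)=-t\log t$, we have
\[
\beta G'(\beta)=\varphi(y)+\varphi(z)-\varphi(x).
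\]
Suppose that $|G(\beta)|\le\delta$, and put $z'=1+x-y\in(0,1)$. Then $|z-z'|\le\delta$. Since $\int_0^1\varphi'(t)^2\,dt=1$, it follows that $|\varphi(z)-\varphi(z')|\le\sqrt\delta$. Since $\varphi(1)=0$ and $\varphi''\le-1$ on $(0,1]$,
\[
\varphi(y)+\varphi(z')-\varphi(x)=\int_x^y\big(\varphi'(t)-\varphi'(t+1-y)\big)\,dt\ge(y-x)(1-y).
\]
Here $1-y\ge1/m$ and $y-x\ge1-z-\delta\ge1/m-\delta$. For all large $m$ we conclude that
\[
\beta G'(\beta)\ge\frac1m\Big(\frac1m-\delta\Big)-\sqrt\delta\ge\frac1{2m^2}
\qquad\text{wherever }|G(\beta)|\le\delta.
\]
Thus $G$ can pass through $[-\delta,\delta]$ only once. The set of $\beta\in[\beta_0,\beta_1]$ with $|G(\beta)|\le\delta$ is therefore an interval of length at most $4\beta_1m^2\delta=O(m^{3-\beta_0})$.

For each $m$ there are fewer than $m^3$ triples $(h,j,l)$, and $\sum m^{6-\beta_0}$ converges. By the Borel--Cantelli lemma, for almost every $\beta$ only finitely many of these quadruples have $|\Delta|<m$. Taking $L$ greater than all their indices gives \eqref{eq:strong}.
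\end{proof}

\section{Squares, higher powers and Proof of Corollary~\ref{cor:powers}}\label{sec:powers}

The squares do not satisfy \eqref{eq:strong}, since an integer can be a difference of two squares in many ways. However, \eqref{eq:separation} only involves intervals of small mass, and a lower bound on $|v_j|$ makes these intervals short.

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Clearly $\sum v_j^2=\infty$ and $\sum g_j^{-2}<\infty$. We verify \eqref{eq:separation} with $L=2$, $\lambda=1/4$ and $\eta=\kappa^2/(2\beta)$. Let $h,j,l,m$ be as in that condition, so that $m\ge4$. Since $v_\nu^2\ge\kappa^2m^{-1/2}$ for $\nu\le m$, all four indices lie within $\sqrt m/(2\beta)$ of $m$. Put $f(x)=x^\beta$ and
\[
\Delta_0=f(m)-f(l)-f(j)+f(h),
\]
so that $|\Delta-\Delta_0|<2$.

Suppose first that $m-l\ne j-h$. Apply Taylor's formula at $m$ to $f(l)$, $f(j)$ and $f(h)$. Each remainder is at most $m^{\beta-1}/8$, so
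\[
|\Delta_0|\ge\beta m^{\beta-1}\big|(m-l)-(j-h)\big|-\tfrac38m^{\beta-1}\ge m.
\]
Hence $|\Delta|\ge m-2\ge m/2\ge d/4$.

Suppose next that $m-l=j-h$. Then $d=2(m-j)\ge4$. As $f''\ge2$ on $[1,\infty)$,
\[
\Delta_0=\int_0^{j-h}\int_0^{m-j}f''(h+x+y)\,dy\,dx\ge2(m-j)=d.
\]
Hence $|\Delta|\ge d-2\ge d/2$. Theorem~\ref{thm:general} now applies.
\end{proof}

\section{Orthogonal polynomials and Proof of Theorem~\ref{thm:circle}}\label{sec:circle}

Let $\Phi_n$ be the monic orthogonal polynomials of $\mu$, and let $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\overline z)}$. We need the following standard facts \cite[Chapter 1]{OPUC}. The Verblunsky coefficients satisfy $|\alpha_n|<1$ and
\begin{equation}\label{eq:szego}
\Phi_{n+1}=z\Phi_n-\overline{\alpha_n}\Phi_n^*,\qquad\Phi^*_{n+1}=\Phi_n^*-\alpha_nz\Phi_n.
\end{equation}
The polynomial $\Phi_n^*$ equals $1$ at the origin and has no zeros in the closed unit disc. Finally,
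\begin{equation}\label{eq:norm}
\int|\Phi_n^*|^2\,d\mu=\prod_{\nu<n}(1-|\alpha_\nu|^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
We work with normalized Lebesgue measure on the circle. Put
\[
D_0=1,\qquad D_j=\Phi^*_{n_j+1},\qquad\rho_j=|\alpha_{n_j}|^2,\qquad S_N=-\sum_{j=1}^N\log(1-\rho_j).
\]
Assume that $\sum\rho_j=\infty$, so that $S_N\ge M_N\to\infty$.

On the circle, \eqref{eq:szego} shows that $D_j$ satisfies \eqref{eq:rec} with $a_j=-\alpha_{n_j}z^{n_j+1}$. The double sum $y_I$ is the part of $|\sum_{j\in I}a_j|^2$ that has positive frequencies. By the theorem of M.~Riesz, the projection onto positive frequencies is bounded on $L^{p/2}$. The $\Lambda(p)$ property therefore gives
\[
\|y_I\|_{p/2}\le C\Big\|\sum_{j\in I}a_j\Big\|_p^2\le C\rho(I).
\]
By Corollary~\ref{cor:scalar}, the functions $f_N=S_N^{-1}\log|D_N|$ are bounded in $L^s$ for large $N$, with $s>1$.

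For $j\ge2$, \eqref{eq:szego} also gives
\[
D_j-D_{j-1}=-\alpha_{n_j}z^{g_j}\Phi_{n_{j-1}+1}.
\]
Since $g_j\to\infty$, each Taylor coefficient of $D_N$, and hence of $\log D_N$, is eventually independent of $N$. So every Fourier coefficient of $f_N$ tends to zero, and $f_N\to0$ weakly in $L^s$.

Suppose that the density of $\mu$ is at least $\delta>0$ on a set $E$ of positive measure. By \eqref{eq:norm},
\[
S_N\Big(|E|+2\int_Ef_N\Big)=\int_E\log\big(e^{S_N}|D_N|^2\big)\le\int_Ee^{S_N}|D_N|^2\le\frac1\delta.
\]
The left side tends to infinity. This contradiction shows that $\mu$ is singular.
\end{proof}

\section{Some related counterexamples}\label{sec:counter}

It is well known that a weak periodic potential reflects very little away from its resonant energies. This gives an obstruction to the dichotomy.

\begin{theorem}\label{thm:AP}
Suppose that $\{n_j\}$ contains arbitrarily long arithmetic progressions. Then there are $v_j\in[0,1)$ with $v_j\to0$ and $\sum v_j^2=\infty$ for which $\sigma_{\rm ac}(H)=[-2,2]$. Moreover, the measure with $\alpha_{n_j}=v_j$, and all other Verblunsky coefficients zero, has positive density almost everywhere.
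\end{theorem}

\begin{proof}
Consider a matrix
\[
W=\begin{pmatrix}a&b\\ \overline b&\overline a\end{pmatrix},\qquad|a|^2-|b|^2=1,\qquad0<|b|\le\tfrac12|\Im a|.
\]
Then $\Re a=\cos\vartheta$, where $\sin^2\vartheta=(\Im a)^2-|b|^2\ge\frac34(\Im a)^2$. By the Cayley--Hamilton theorem, the upper right entry of $W^m$ is $b\sin m\vartheta/\sin\vartheta$. The norm of a matrix of this shape is the sum of the absolute values in its first row. Hence
\begin{equation}\label{eq:powers}
\|W^m\|\le1+\frac{4|b|}{|\Im a|}\qquad\text{for all }m\ge0.
\end{equation}

Choose progressions in $\{n_j\}$, each to the right of the previous one, so that the $\nu$th has $16^\nu$ terms. Let $d_\nu$ be its common difference. Put $v_j=4^{-\nu}$ when $n_j$ lies in the $\nu$th progression, and $v_j=0$ otherwise. Each progression contributes $1$ to $\sum v_j^2$.

By \eqref{eq:step}, one period of the $\nu$th progression acts on $(U^+,U^-)$ by a matrix of the above shape, with
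\[
a=e^{id_\nu k}(1+it),\qquad|b|=t=\frac{4^{-\nu}}{2\sin k}.
\]
Steps with $V(n)=0$ act by unitary matrices. By the Borel--Cantelli lemma, for almost every $k$ we have $|\sin d_\nu k|\ge2^{-\nu}$ for all large $\nu$. By \eqref{eq:powers}, the transfer matrix across any part of the $\nu$th progression then has norm $1+O(2^{-\nu})$. So all solutions are bounded at almost every energy in $[-2,2]$. The absolutely continuous part of the spectral measure gives positive weight to every set of such energies that has positive Lebesgue measure \cite{Simon96}. Hence $\sigma_{\rm ac}(H)=[-2,2]$.

On the circle, put $z=e^{2ik}$ and normalize \eqref{eq:szego} to act on the orthonormal polynomials. Up to a scalar of modulus one, a period again acts by a matrix of the above shape, now with
\[
a=e^{id_\nu k}(1-16^{-\nu})^{-1/2},\qquad|b|=4^{-\nu}|a|.
\]
As before, at almost every point $z_0$ the orthonormal polynomials are bounded by some $B$. Expanding a polynomial $P$ of degree less than $n$ in them gives $|P(z_0)|^2\le nB^2\int|P|^2\,d\mu$. For $P(z)=\sum_{m<n}(z/z_0)^m$, this says that the Fej\'er means of $\mu$ at $z_0$ are at least $B^{-2}$. These means converge almost everywhere to the density of $\mu$.
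\end{proof}

It follows that the condition $n_{j+1}/n_j\ge q>1$ in Theorem~\ref{thm:main} is optimal, in the following sense.

\begin{corollary}
For any positive $\varepsilon_j\to0$, there is a sequence with $n_{j+1}/n_j\ge1+\varepsilon_j$ and $g_j\to\infty$ for which both the dichotomy and the conclusion of Theorem~\ref{thm:circle} fail.
\end{corollary}

\begin{proof}
Construct the sequence in stages. At stage $r$, append rapidly increasing terms until all later $\varepsilon_j$ are at most $1/(2r)$. Then append $rN,(r+1)N,\dots,2rN$ with $N\ge r$ sufficiently large. Consecutive ratios within this progression exceed $1+1/(2r)$, and Theorem~\ref{thm:AP} applies.
\end{proof}

\end{document}
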